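\documentclass[12pt]{amsart}
\usepackage{fullpage,amsfonts,amssymb,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\s{{\mathbb S}}
\def\h{{\mathbb H}}
\def\bn{\overline{\nabla}}
\def\bD{\overline{\Delta}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Ric}{Ric}

\title[Curvature bounds and rigidity for polyharmonic surfaces]{Curvature bounds and rigidity for polyharmonic surfaces in $3$-dimensional homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $r\geq3$ we prove a universal interior bound for the second fundamental form of a non-minimal $r$-harmonic surface in a $3$-manifold of bounded geometry. Nothing is assumed on the mean curvature, area, topology or stability of the surface. We also show that $r$-harmonic Hopf cylinders in Bianchi-Cartan-Vranceanu spaces are CMC for all $r$. From these results we deduce that $\s^2\times\R$ contains, up to congruence and coverings, exactly one complete non-minimal $r$-harmonic surface, and that complete triharmonic surfaces in $\h^3$ and $\h^2\times\R$ are minimal. In the last section we prove that, in Berger spheres close to $\s^2\times\R$, a complete $r$-harmonic surface is a Hopf torus unless its mean curvature is uniformly small.
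\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi:M\to N$ be a smooth map between Riemannian manifolds, with tension field $\tau=\trace\nabla d\varphi$. We write $\bn$ for the connection of $\varphi^{-1}TN$ and $\bD=\trace\bn^2$. All our Laplacians are traces of Hessians, so that $\Delta v=v''$ on $\R$; this sign is opposite to the one in \cite{MOR}. The \emph{$r$-energy} of $\varphi$ is
\begin{equation}
E_{2s}(\varphi)=\frac12\int_M|\bD^{s-1}\tau|^2\,dV\,,\qquad
E_{2s+1}(\varphi)=\frac12\int_M|\bn\,\bD^{s-1}\tau|^2\,dV\,,
\end{equation}
according to whether $r=2s$ or $r=2s+1$, and its critical points are the \emph{$r$-harmonic maps}. Put $u_a=\bD^a\tau$. The Euler-Lagrange equations, due to Maeta (see \cite{Maeta} and \cite[Section~1]{MOR}), can be written for both parities as
\begin{equation}\label{eq}
u_{r-1}+R(u_{r-2},e_i)e_i-\sum_{a+b=r-3}R(\bn_{e_i}u_a,u_b)e_i=0\,.
\end{equation}
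Here $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ is the curvature of $N$, $\{e_i\}$ is an orthonormal frame of $M$ identified with its image under $d\varphi$, and we sum over $i$. A submanifold is \emph{$r$-harmonic} if its isometric immersion is $r$-harmonic. Minimal submanifolds are $r$-harmonic, and the other solutions are called \emph{proper}.

For a surface in a $3$-manifold, \eqref{eq} is a system of three equations for one unknown function, so one expects proper solutions to be rare. Since the order is $2r$, this has been hard to prove when $r\geq3$. The known rigidity theorems usually assume constant mean curvature (CMC), as in \cite{MOR-Israel}, or integrability conditions, as in \cite{MNU}. Some caution is needed: Fu, Luo and Yang \cite{FLY} recently found incomplete proper $r$-harmonic hypersurfaces in $\R^4$, for all $r\geq3$.

The natural test spaces in dimension $3$ are the Bianchi-Cartan-Vranceanu spaces (BCV-spaces) $M^3_{m,\ell}$. By this we mean the complete simply connected manifolds which are locally isometric to
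\begin{equation}\label{BCV}
\frac{dx^2+dy^2}{[1+m(x^2+y^2)]^2}+\Big[dz+\frac{\ell}{2}\,\frac{y\,dx-x\,dy}{1+m(x^2+y^2)}\Big]^2 .
\end{equation}
They admit a Riemannian submersion $\pi$ onto the simply connected surface $M^2(4m)$ of curvature $4m$, whose fibers are the orbits of the unit Killing field $E_3=\partial_z$. For $\ell=0$ we obtain the products $M^2(4m)\times\R$, and for $m>0$, $\ell\neq0$, the Berger spheres. The preimage under $\pi$ of a curve is called a \emph{Hopf cylinder}.

Ou and Wang \cite{OuWang} classified the CMC biharmonic surfaces of these spaces. Montaldo, Oniciuc and Ratto \cite{MOR} classified the isoparametric triharmonic ones, proved that triharmonic Hopf cylinders are CMC, and obtained the following result.

\begin{theorem}\label{Th-MOR}\cite[Theorem~6.1]{MOR}
The Hopf cylinder in $M^3_{m,\ell}$ over a curve of constant geodesic curvature $\kappa_g\neq0$ is $r$-harmonic if and only if
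\begin{equation}\label{kg}
\kappa_g^4+\Big[\frac{3\ell^2r}{4}-4m(r-1)\Big]\kappa_g^2-\frac{\ell^2}{2}(4m-\ell^2)=0\,.
\end{equation}
\end{theorem}

The purpose of this paper is to study $r$-harmonic surfaces of arbitrary order without assuming constant mean curvature or any symmetry. Our main tool is an a priori estimate which shows that the curvature of a proper $r$-harmonic surface, unlike that of a minimal surface, cannot concentrate.

The results are stated in Section~\ref{sec-results}, and Section~\ref{sec-prel} collects some preliminary facts. We prove the estimate in Section~\ref{sec-estimate} and the classification theorems in Section~\ref{sec-class}. Section~\ref{sec-Berger} deals with Berger spheres.

\section{Statement of the results}\label{sec-results}

From now on $r\geq3$, and surfaces are smooth, connected, immersed and without boundary. We denote by $\eta$ a unit normal, by $A=-\bn\eta$ the shape operator and by $h=\trace A$ twice the mean curvature. Thus $\tau=h\eta$.

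Our main result holds in every homogeneous or closed $3$-manifold.

\begin{theorem}\label{Th-estimate}
Let $N$ be a complete Riemannian $3$-manifold with $|\nabla^iR|\leq\Lambda_i$ for all $i\geq0$. For each $k\geq0$ there is a constant $C_k$, depending only on $k$, $r$ and the $\Lambda_i$, with the following property. If $\Sigma$ is a proper $r$-harmonic surface in $N$, $0<\rho\leq1$, and the closed geodesic ball of $\Sigma$ with center $p$ and radius $\rho$ is compact, then
\[
|\nabla^kA|(p)\leq C_k\,\rho^{-k-1}\,.
\]
In particular, $|\nabla^kA|\leq C_k$ on every complete proper $r$-harmonic surface in $N$.
\end{theorem}

By the compactness principle recalled in Section~\ref{sec-prel} and the Gauss-Bonnet formula, we have:

\begin{corollary}
Let $N$ be a closed $3$-manifold. Every sequence of pointed complete proper $r$-harmonic surfaces in $N$ subconverges smoothly to a complete, possibly minimal, $r$-harmonic surface. The closed proper ones satisfy $|\chi(\Sigma)|\leq C(N,r)\,{\rm Area}(\Sigma)$.
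\end{corollary}

\begin{remark}
Small catenoids show that Theorem~\ref{Th-estimate} fails for minimal surfaces. It also fails in codimension two. Indeed, substitution in \eqref{eq} shows that any minimal surface of $\s^3(1/\sqrt r)$ is proper $r$-harmonic in $\s^4$, and Lawson's surfaces \cite{Lawson} provide such examples with arbitrarily large curvature.
\end{remark}

The next result is local. For $r=3$ it is \cite[Theorem~2.1]{MOR}; see also \cite{MP} for triharmonic curves.

\begin{theorem}\label{Th-Hopf}
Every $r$-harmonic Hopf cylinder in a BCV-space is CMC. Hence the proper ones are exactly those of Theorem~\ref{Th-MOR}.
\end{theorem}

Combining the two theorems we obtain a full classification in one of the BCV geometries, for all orders.

\begin{theorem}\label{Th-S2R}
Let $m>0$. A complete surface in $M^2(4m)\times\R$ is proper $r$-harmonic if and only if it covers a vertical cylinder over a circle with $\kappa_g^2=4m(r-1)$.
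\end{theorem}

In nonpositive curvature we settle the triharmonic case.

\begin{theorem}\label{Th-tri}
Every complete triharmonic surface in $\h^3$ or in $\h^2\times\R$ is minimal.
\end{theorem}

For $\h^3$, Maeta, Nakauchi and Urakawa \cite{MNU} reached this conclusion under the assumptions $\tau\in L^4$ and $\bD\tau\in L^2$. The closest results in product spaces concern $r=2$: see Fu, Maeta and Ou \cite{FMO}, and the non-existence theorem of \cite{BMOR-product} for complete hypersurfaces with bounded mean curvature and Ricci curvature bounded below.

\begin{remark}
These results do not classify the $r$-harmonic surfaces of all BCV-spaces. In Berger spheres we obtain only the perturbative Theorem~\ref{Th-Berger}. In $\h^2\times\R$, for $r\geq4$, we only reduce the problem to a special class of entire graphs (Lemma~\ref{L-product}). In the remaining spaces of nonconstant curvature our results are Theorems~\ref{Th-estimate} and \ref{Th-Hopf}.
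\end{remark}

\section{Preliminaries}\label{sec-prel}

The normal component of \eqref{eq} has the form
\begin{equation}\label{normal}
\Delta^{r-1}h=\text{terms involving $R$ and $\nabla^iA$ with $i\leq2r-3$}\,.
\end{equation}
If the surface is written as a graph, this is a quasilinear elliptic equation of order $2r$ whose leading coefficients depend only on the position and the gradient. By Schauder theory, local bounds for $\nabla^iA$, $i\leq2r$, give interior bounds for all derivatives of $A$. If the ambient metric is real analytic, so is the surface.

We use the following standard compactness principle. Suppose that a sequence of ambient metrics converges smoothly on compact sets to a complete metric. Consider pointed immersed surfaces whose base points stay in a compact set, and on which each $\nabla^iA$ is uniformly bounded on compact geodesic balls of radii tending to infinity. Then a subsequence converges smoothly on compact sets to a complete immersed surface.

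We also need two known theorems.
\begin{itemize}
\item \emph{Unique continuation} \cite[Theorem~1.1]{BMOR}: an $r$-harmonic map on a connected manifold which is harmonic on a nonempty open set is harmonic everywhere.
\item \emph{The Omori-Yau principle} \cite{Omori,Yau}: if $v$ is smooth and bounded above on a complete surface with curvature bounded below, there are points $p_n$ with $v(p_n)\to\sup v$ and $\limsup\Delta v(p_n)\leq0$.
\end{itemize}

\begin{lemma}\label{L-Liouville}
Let $\Sigma$ be complete with curvature bounded below, and let $j\geq1$. If $v,\Delta v,\ldots,\Delta^{j-1}v$ are bounded and $\Delta^jv=0$, then $\Delta v=0$.
\end{lemma}

\begin{proof}
By descending induction it suffices to treat $j=2$. Suppose that $w=\Delta v$ is not zero. Changing sign if necessary, we have $c=\sup w>0$. Fix $K>2\sup|v|/c$ and apply the Omori-Yau principle to $v+Kw$, whose Laplacian is $w$. Since $\sup(v+Kw)\geq Kc-\sup|v|$, we get $\liminf w(p_n)\geq c-2\sup|v|/K>0$, a contradiction.
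\end{proof}

On any surface in a $3$-manifold,
\begin{equation}\label{gradtau}
|\bn\tau|^2=|\nabla h|^2+h^2|A|^2\geq\tfrac12h^4\,.
\end{equation}

\begin{lemma}\label{L-R3}
A complete $r$-harmonic surface in $\R^3$ on which all $\nabla^iA$ are bounded is minimal.
\end{lemma}

\begin{proof}
By Lemma~\ref{L-Liouville}, the Euclidean components of $\tau$ are harmonic. Hence $\Delta h^2=2|\bn\tau|^2\geq h^4$, and the Omori-Yau principle gives $\sup h^2=0$.
\end{proof}

Finally, for an oriented surface in $M^3_{m,\ell}$ write $E_3=T+\nu\eta$ with $T$ tangent, and let $J$ be the rotation by $\pi/2$. Then (see \cite{Daniel})
\begin{equation}\label{structure}
\nabla_XT=\nu\Big(AX-\frac\ell2JX\Big)\,,\qquad X(\nu)=-\Big\langle AX-\frac\ell2JX,T\Big\rangle\,.
\end{equation}
Because $E_3$ is a Killing field, we also have the Jacobi identity
\begin{equation}\label{Jacobi}
\Delta\nu+\big(|A|^2+\Ric(\eta,\eta)\big)\nu=-T(h)\,.
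\end{equation}

\section{Proof of Theorem~\ref{Th-estimate}}\label{sec-estimate}

If the estimate failed, a blow-up would produce a non-planar minimal surface in $\R^3$. The point is to show that proper $r$-harmonic surfaces cannot converge to such a surface. We regard \eqref{eq} as a linear equation for $h$, and prove that the limit equation is rigid in a way which survives perturbation.

\begin{proposition}\label{P-gap}
Let $S$ be a non-planar minimal surface in $\R^3$, let $j\geq1$, and put $L\phi=\Delta^j(\phi\,\eta)$. There are a point $p\in S$ and a conformal coordinate $z$ near $p$ with the following property. Let
\[
L_n=\sum_{0\leq\alpha,\beta\leq j}c^{\,n}_{\alpha\beta}\,\partial_z^\alpha\partial_{\bar z}^\beta
\]
be operators with $\C^3$-valued coefficients which converge smoothly, near $p$, to those of $L$. Then there is a neighborhood $U$ of $p$ such that, for $n$ large, the only smooth solution of $L_n\phi=0$ on $U$ is $\phi=0$.
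\end{proposition}

Near a point where the curvature of $S$ is not zero, the stereographic projection $z$ of the Gauss map is a conformal coordinate. After a rotation we may assume $z\neq0,\infty$. The Weierstrass representation gives the metric $(1+|z|^2)^2|F(z)|^2|dz|^2$, with $F$ holomorphic and nowhere zero. We replace $\bar z$ by $w=-1/\bar z$. This does not change the class of operators in the proposition, and it gives
\begin{equation}\label{Weier}
\eta=\frac{\big(1-zw,\ i(1+zw),\ z+w\big)}{z-w}\,,\qquad
\Delta=\frac1\lambda\,\partial_z\partial_w\,,\qquad
\lambda=(z-w)^2a(z)b(w)\,,
\end{equation}
with $a,b$ holomorphic and nowhere zero. We treat $z$ and $w$ as independent variables near a point $p=(z_0,w_0)$ of $S$.

The obstruction comes from the diagonal $z=w$, which $S$ never meets and to which $a$ and $b$ need not extend. We begin with the model problem along this diagonal.

\begin{lemma}\label{L-model}
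Let $\Omega$ be a field of characteristic zero and let $D=t^{-2}(\partial_t^2-\partial_\sigma^2)$ act on $\Omega[\sigma,t,t^{-1}]$. If $P\in\Omega[\sigma,t]$ is homogeneous and $D^j$ annihilates $P$, $\sigma P$ and $(t^2-\sigma^2)P$, then $P=0$.
\end{lemma}

\begin{proof}
Since $D$ commutes with $\partial_\sigma$, the polynomial $\partial_\sigma P$ satisfies the same hypotheses. So, if $P\neq0$, we may assume $P=t^n$ with $n\geq0$. We have $Dt^q=q(q-1)t^{q-4}$. Thus $D^jt^n=0$ implies that $n-4i\in\{0,1\}$ for some $0\leq i<j$. Next,
\[
D\big(c\,t^{q+2}-d\,t^q\sigma^2\big)=\big(c(q+2)(q+1)+2d\big)t^{q-2}-d\,q(q-1)\,t^{q-4}\sigma^2\,.
\]
Start from $c=d=1$, $q=n$. As long as $q\geq0$, the new coefficients are again integers $c>0$, $d\geq0$. Therefore $D^{i+1}\big((t^2-\sigma^2)t^n\big)$ is a positive integer multiple of $t^{-2}$ or $t^{-1}$. No power of $D$ annihilates these monomials, a contradiction.
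\end{proof}

We reach the diagonal by separating the variables and specializing them algebraically. A related use of separation and specialization appears in Z.~Wang's work on biharmonic surfaces \cite{Wang}.

\begin{lemma}\label{L-formal}
The equation $L\phi=0$ has no nonzero solution in $\C[[z-z_0,w-w_0]]$.
\end{lemma}

\begin{proof}
Suppose that $\phi\neq0$ is a solution and put $\psi=\phi/(z-w)$. By \eqref{Weier}, $\Delta^j$ annihilates $\psi$, $(z+w)\psi$ and $zw\psi$. So each of these three series is the first term of a chain
\begin{equation}\label{chain}
\psi_0,\ \psi_1,\ \ldots,\ \psi_j=0\,,\qquad\partial_z\partial_w\psi_i=\lambda\,\psi_{i+1}\,.
\end{equation}
Let $\mathcal O_1=\C[[z-z_0]]$ and $\mathcal O_2=\C[[w-w_0]]$. The algebraic tensor product $\mathcal O_1\otimes_\C\mathcal O_2$ is a subring of $\C[[z-z_0,w-w_0]]$ which contains $\lambda$. A series belongs to it as soon as its mixed derivative does. By descending induction, all terms of the three chains lie in $\mathcal O_1\otimes\mathcal O_2$.

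Let $F_1,F_2$ be the fraction fields of $\mathcal O_1,\mathcal O_2$. They are extensions of $\C(z)$ and $\C(w)$, which we identify with a single field $\C(\zeta)$. Let $\Omega$ be the quotient of $F_1\otimes_{\C(\zeta)}F_2$ by a maximal ideal. We obtain embeddings $\iota_k:F_k\to\Omega$ over $\C$ with $\iota_1(z)=\iota_2(w)=\zeta$. Define
\[
\Theta_1f=\sum_{n\geq0}\iota_1(f^{(n)})\frac{Z^n}{n!}\,,\qquad
\Theta_2g=\sum_{n\geq0}\iota_2(g^{(n)})\frac{W^n}{n!}\,.
\]
Then $\Theta=\Theta_1\otimes\Theta_2:\mathcal O_1\otimes\mathcal O_2\to\Omega[[Z,W]]$ is a ring homomorphism which takes $\partial_z,\partial_w$ to $\partial_Z,\partial_W$.

The map $\Theta$ is injective. Indeed, if $f_1,\ldots,f_q\in\mathcal O_1$ are independent over $\C$, their Wronskian is a nonzero element of $F_1$, so the series $\Theta_1f_i$ are independent over $\Omega$. The same holds for $\Theta_2$. Every nonzero tensor can be written $\sum f_i\otimes g_i$ with both families independent, so its image is not zero.

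Now $\Theta z=\zeta+Z$, $\Theta w=\zeta+W$, and $\Theta\lambda$ is $(Z-W)^2$ times a unit. Put $\Psi=\Theta\psi\neq0$. Taking $\Omega$-linear combinations, we see that each of $\Psi$, $(Z+W)\Psi$ and $ZW\Psi$ starts a chain of the form \eqref{chain} in $\Omega[[Z,W]]$, with $\Theta\lambda$ in place of $\lambda$.

If the first term of such a chain has order $n$, the term $\psi_i$ has order at least $n-4i$. Moreover, the homogeneous parts of degree $n-4i$ form a chain in which $\Theta\lambda$ is replaced by a nonzero constant times $(Z-W)^2$. Set $\sigma=Z+W$ and $t=Z-W$, so that $\partial_Z\partial_W=\partial_\sigma^2-\partial_t^2$ and $4ZW=\sigma^2-t^2$. The lowest homogeneous part of $\Psi$ then contradicts Lemma~\ref{L-model}.
\end{proof}

Lemma~\ref{L-formal} alone is not stable under perturbation, because it says nothing about solutions of very high frequency. To exclude these we use the coefficients of $\partial_z^j$ and $\partial_w^j$ in $L$. They are the ordinary differential operators
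\[
L^+f=(\lambda^{-1}\partial_w)^j(f\eta)\quad\text{on }z=z_0\,,\qquad
L^-f=(\lambda^{-1}\partial_z)^j(f\eta)\quad\text{on }w=w_0\,.
\]

\begin{lemma}\label{L-lines}
For all but finitely many points $p$ of the coordinate disc, neither $L^+f=0$ nor $L^-f=0$ has a nonzero formal power series solution at $p$.
\end{lemma}

\begin{proof}
By symmetry it is enough to consider $L^+$. Let $s(w)$ be a primitive of $\lambda(z_0,w)$. If $f\neq0$ solves $L^+f=0$, then $f\eta$ is a polynomial in $s$. By \eqref{Weier}, so are $f/(z_0-w)$ and $(z_0+w)f/(z_0-w)$. Hence
\begin{equation}\label{rational}
w=\mathcal R(s(w))
\end{equation}
for a rational function $\mathcal R$. It follows that $s$, and therefore $b$, is an algebraic function of $w$. If $b$ is not algebraic, there is nothing more to prove.

If $b$ is algebraic, let $z_0$ lie outside the finite set of zeros, poles and ramification points of its branches. We continue $b$, $s$ and the identity \eqref{rational} analytically to the point $w=z_0$. There $s'=(z_0-w)^2a(z_0)b(w)$ has a double zero, so $s-s(z_0)$ has a triple zero. The order of vanishing of $\mathcal R(s(w))-z_0$ is then a multiple of $3$, which contradicts \eqref{rational}.
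\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{P-gap}]
Choose $p$ as in Lemma~\ref{L-lines}. The equations
\begin{equation}\label{prolong}
\partial_z^{\alpha}\partial_w^{\beta}(L\phi)(p)=0\,,\qquad0\leq\alpha,\beta\leq M-j\,,
\end{equation}
are linear in the numbers $\phi_{kl}=\partial_z^k\partial_w^l\phi(p)$, $0\leq k,l\leq M$, and involve no other derivatives. Let $V_M$ be their space of solutions. We claim that $V_M=0$ for some $M$.

We use the following elementary fact: if an inverse sequence of finite-dimensional vector spaces has zero limit, then for each $B$ the map from the $M$-th space to the $B$-th space vanishes for $M$ large. (The stable images surject onto one another, so a nonzero stable image would give a nonzero element of the limit.)

First, let $V^+_B$ be the space of $B$-jets of $f$ satisfying $\partial_w^\beta(L^+f)(w_0)=0$ for $\beta\leq B-j$, and define $V^-_B$ similarly. The normal component of $L^\pm$ has order $j$ and leading coefficient $\lambda^{-j}\neq0$, so the truncations $V_B^\pm\to V_j^\pm$ are injective. By Lemma~\ref{L-lines} we can fix $B\geq j$ with $V_B^\pm=0$. Next, by Lemma~\ref{L-formal} we can fix $M\geq B$ such that every element of $V_M$ has $\phi_{kl}=0$ for $k,l\leq B$.

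Take an element of $V_M$. Suppose that $B<k\leq M$ and that $\phi_{k'l}=0$ for all $k'<k$, $l\leq B$. The equations \eqref{prolong} with $\alpha=k-j$ and $\beta\leq B-j$ then say precisely that $(\phi_{kl})_{l\leq B}$ belongs to $V_B^+=0$. By induction, $\phi_{kl}=0$ whenever $l\leq B$. In the same way $\phi_{kl}=0$ whenever $k\leq B$. Finally, in $\langle L\phi,\eta\rangle$ the coefficient of $\partial_z^j\partial_w^j\phi$ is $\lambda^{-j}$. So the remaining $\phi_{kl}$ vanish by induction on $k+l$, and the claim is proved.

Thus the left side of \eqref{prolong} is an injective linear map between finite-dimensional spaces. Its matrix depends continuously on finitely many derivatives of the coefficients of $L$ at $p$. The corresponding map for $L_n$ is therefore injective at all points of a fixed neighborhood $U$ of $p$, for $n$ large. Any solution of $L_n\phi=0$ vanishes at each of these points.
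\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Th-estimate}]
We use the point selection argument familiar from minimal surface theory (compare \cite{ChoiSchoen}). Fix $k\geq2r$ and put
\[
Q=\sum_{i=0}^k|\nabla^iA|^{1/(i+1)}\,.
\]
It suffices to bound $\rho\,Q(p)$. Suppose instead that $\rho_nQ(p_n)\to\infty$ for proper $r$-harmonic surfaces $\Sigma_n$ in manifolds $N_n$ which satisfy the given curvature bounds.

Let $q_n$ maximize $Q(q)\,(\rho_n-d(p_n,q))$ on the closed ball of center $p_n$ and radius $\rho_n$. Then $Q(q_n)\to\infty$. Multiply the metrics by $Q(q_n)^2$, which preserves \eqref{eq}. Now $Q(q_n)=1$, and $Q\leq2$ on compact balls centered at $q_n$ whose radii tend to infinity.

The curvature of the rescaled $N_n$ tends to zero with all its derivatives. We pull back the metric and the surface by the exponential map of $N_n$ at the image of $q_n$. The resulting metrics converge smoothly to the Euclidean one on compact sets of $\R^3$. By Section~\ref{sec-prel}, a subsequence of the lifted surfaces converges smoothly to a complete $r$-harmonic surface $S$ in $\R^3$ with all $\nabla^iA$ bounded. By Lemma~\ref{L-R3}, $S$ is minimal. It is not planar, since $Q=1$ at the base point.

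Let $p$ and $z$ be given by Proposition~\ref{P-gap} with $j=r-1$. Near $p$, choose conformal coordinates on $\Sigma_n$ which converge smoothly to $z$. (Solve the Dirichlet problem on a small disc with boundary values ${\rm Re}\,z$, and take the harmonic conjugate.) On $\Sigma_n$ define
\[
L_n\phi=\bD^{r-1}(\phi\eta)+R\big(\bD^{r-2}(\phi\eta),e_i\big)e_i-\sum_{a+b=r-3}R\big(\bn_{e_i}u_a,\bD^b(\phi\eta)\big)e_i\,,
\]
where the fields $\bn_{e_i}u_a$ are regarded as coefficients. In conformal coordinates $\bD$ has order at most one in each of $\partial_z$ and $\partial_{\bar z}$. Hence $L_n$ has the form required in Proposition~\ref{P-gap}, and its coefficients converge smoothly to those of $L$.

By \eqref{eq}, the function $h$ of $\Sigma_n$ satisfies $L_nh=0$. For $n$ large it therefore vanishes on an open set. By unique continuation $\Sigma_n$ is minimal, a contradiction.
\end{proof}

\section{Proof of Theorems~\ref{Th-Hopf}, \ref{Th-S2R} and \ref{Th-tri}}\label{sec-class}

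\begin{proof}[\bf Proof of Theorem~\ref{Th-Hopf}]
Let $s$ be the arc length of the base curve and $X$ the horizontal lift of its unit tangent. Then $h=h(s)$ is the geodesic curvature of this curve, up to sign. By \cite[Lemma~4.1]{MOR},
\[
\begin{array}{lll}
\bn_XX=h\eta\,,\quad&\bn_X\eta=-hX-\frac\ell2E_3\,,\quad&\bn_XE_3=\frac\ell2\eta\,,\\[1mm]
\bn_{E_3}X=\frac\ell2\eta\,,&\bn_{E_3}\eta=-\frac\ell2X\,,&\bn_{E_3}E_3=0\,.
\end{array}
\]
Also, $R$ has constant components in the frame $\{X,E_3,\eta\}$. So the components of \eqref{eq} along $X$ and $\eta$ are elements $\mathcal P,\mathcal Q$ of the polynomial ring $\mathcal A=\C[h,h',h'',\ldots]$.

Give weight $i+1$ to $h^{(i)}$. Then $\mathcal P$ and $\mathcal Q$ have weight at most $2r-1$. Neither $\ell$ nor $R$ contributes to their parts $\mathcal P_0,\mathcal Q_0$ of weight $2r-1$, which are therefore those of a plane curve:
\begin{equation}\label{plane}
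\mathcal P_0\pm i\mathcal Q_0=(\partial_s\pm ih)^{2r-1}1\,.
\end{equation}
Let $I$ be the ideal generated by $\mathcal P$, $\mathcal Q$ and all their derivatives. Let $I_0$ be the homogeneous ideal generated in the same way by $\mathcal P_0$, $\mathcal Q_0$.

Since $\mathcal Q_0$ is $h^{(2r-2)}$ plus a polynomial in lower derivatives, the algebra $\mathcal A/I_0$ is generated by $h,\ldots,h^{(2r-3)}$. A homomorphism $\mathcal A/I_0\to\C$ is the same as a formal series $h\in\C[[s]]$ for which both expressions \eqref{plane} vanish. Let $\theta$ be the primitive of such a series with $\theta(0)=0$. Then $\partial_s^{2r-1}e^{\pm i\theta}=0$, so $e^{i\theta}$ and $e^{-i\theta}$ are polynomials. Their product is $1$, so they are constant and $h=0$. (Compare the treatment of real Euclidean curves in \cite{Maeta}.)

By the Nullstellensatz, the generators of $\mathcal A/I_0$ are nilpotent. Hence this algebra is finite-dimensional, and $I_0$ contains all monomials of sufficiently large weight. Every homogeneous element of $I_0$ is congruent modulo $I$ to a polynomial of smaller weight. So $\mathcal A/I$ is finite-dimensional too, and $I$ contains a nonzero polynomial in the variable $h$ alone. On an $r$-harmonic Hopf cylinder the continuous function $h(s)$ is a root of this polynomial, and is therefore constant.
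\end{proof}

We turn to product spaces. For $r=2$, the role of the function $h\nu$ in the next lemma was pointed out in \cite{FMO}.

\begin{lemma}\label{L-product}
Let $\Sigma$ be a complete proper $r$-harmonic surface in $M^2(4m)\times\R$. Then either $\Sigma$ is a Hopf cylinder, or there is a complete $r$-harmonic entire graph $\Sigma'$ over $M^2(4m)$ on which $h\nu$ is a nonzero constant.
\end{lemma}

\begin{proof}
Put $v=\langle\tau,E_3\rangle=h\nu$. The field $E_3$ is parallel and orthogonal to the image of $R$. So the $E_3$-component of \eqref{eq} is
\begin{equation}\label{vertical}
\Delta^{r-1}(h\nu)=0\,.
\end{equation}
By Theorem~\ref{Th-estimate}, the curvature of $\Sigma$ and all the functions $\Delta^iv$ are bounded. Lemma~\ref{L-Liouville} shows that $v$ is harmonic.

Suppose that $v=0$. By unique continuation the set $\{h\neq0\}$ is dense, so $\nu=0$ and $\Sigma$ is a Hopf cylinder.

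Otherwise, choose $p_n$ with $|v(p_n)|\to\sup|v|>0$, and move the image of $p_n$ to a fixed point by an ambient isometry. By Theorem~\ref{Th-estimate}, a subsequence converges to a complete $r$-harmonic surface $\Sigma'$. On $\Sigma'$ the function $v$ is harmonic and $|v|$ attains its positive maximum, so $v$ is a nonzero constant. As $h$ is bounded, $|\nu|\geq c$ for some $c>0$. Hence $|d\pi(Y)|\geq c|Y|$ for all tangent vectors $Y$. Since $\Sigma'$ is complete, $\pi:\Sigma'\to M^2(4m)$ is a covering, and thus a diffeomorphism.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Th-S2R}]
For $m>0$, the graph $\Sigma'$ of Lemma~\ref{L-product} would be compact. But $h\nu$ is the Laplacian of the height function, so it cannot be a nonzero constant on a compact surface. Hence a complete proper $r$-harmonic surface is a Hopf cylinder, and it is CMC by Theorem~\ref{Th-Hopf}. For $\ell=0$, equation \eqref{kg} reduces to $\kappa_g^2=4m(r-1)$. The converse follows from Theorem~\ref{Th-MOR}.
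\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Th-tri}]
Normalize the hyperbolic curvature to $-1$. On a complete proper triharmonic surface put
\[
u=\bD\tau\,,\qquad G=\tfrac12|u|^2+\tfrac14h^4\,.
\]
By Theorem~\ref{Th-estimate}, $G$ and the Gauss curvature are bounded, so the Omori-Yau principle applies to $G$. We have $\frac14\Delta h^4\geq h^2\big(|\bn\tau|^2+\langle\tau,u\rangle\big)$. Together with \eqref{eq}, this gives
\begin{equation}\label{Bochner}
\Delta G\geq-\langle R(u,e_i)e_i,u\rangle+\langle R(\bn_{e_i}\tau,\tau)e_i,u\rangle+h^2\langle\tau,u\rangle+h^2|\bn\tau|^2\,.
\end{equation}
We shall also use $\langle\bn_{e_i}\tau,e_i\rangle=-h^2$.

\textbf{Case $\h^3$.} Here $-\langle R(u,e_i)e_i,u\rangle\geq|u|^2$ and $R(\bn_{e_i}\tau,\tau)e_i=-h^2\tau$. By \eqref{gradtau} and \eqref{Bochner}, $\Delta G\geq|u|^2+\frac12h^6$. Along an Omori-Yau sequence both $u$ and $h$ tend to zero. So $\sup G=0$, a contradiction.

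\textbf{Case $\h^2\times\R$.} By Theorems~\ref{Th-MOR} and \ref{Th-Hopf} there are no proper triharmonic Hopf cylinders. By Lemma~\ref{L-product} we may therefore assume that $v=h\nu$ is a nonzero constant. Then $\bn\tau$ and $u$ are horizontal, and the horizontal part of $\tau$ is $\tau-vE_3$. The curvature tensor is that of $\h^2$ applied to horizontal parts, so
\[
\begin{split}
-\langle R(u,e_i)e_i,u\rangle&=(1+\nu^2)|u|^2-|u^\top|^2\geq\nu^2|u|^2\,,\\
R(\bn_{e_i}\tau,\tau)e_i&=v\,\bn_T\tau-h^2(\tau-vE_3)\,.
\end{split}
\]
Since $|T|\leq1$, we obtain from \eqref{Bochner} and \eqref{gradtau}
\[
\Delta G\geq\nu^2|u|^2-|\nu u|\,|h|\,|\bn\tau|+h^2|\bn\tau|^2\geq\tfrac34h^2|\bn\tau|^2\geq\tfrac38h^6\geq\tfrac38v^6\,.
\]
The right side is a positive constant, which contradicts the Omori-Yau principle.
\end{proof}

\section{Complete $r$-harmonic surfaces in Berger spheres}\label{sec-Berger}

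When $\ell\neq0$ the field $E_3$ is not parallel, and \eqref{vertical} is lost. However, the constants of Theorem~\ref{Th-estimate} remain bounded as $\ell\to0$. This allows us to transfer Theorem~\ref{Th-S2R} to an open set of Berger spheres. Note that for $0<\ell^2<4m$ equation \eqref{kg} has exactly one positive root $\kappa_g^2$.

\begin{theorem}\label{Th-Berger}
For every $r\geq3$ and $\delta>0$ there is $\varepsilon\in(0,4)$ with the following property. If $0<\ell^2<\varepsilon m$, every complete $r$-harmonic surface in $M^3_{m,\ell}$ with $\sup h^2\geq\delta m$ covers the Hopf torus over a circle whose geodesic curvature satisfies \eqref{kg}.
\end{theorem}

\begin{remark}
We do not know whether the lower bound on $\sup h^2$ can be removed. The theorem says that any further proper example in these spaces has to be uniformly close to minimal.
\end{remark}

\begin{proof}[\bf Proof of Theorem~\ref{Th-Berger}]
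Normalize $4m=1$. Let $h_\ell$ be the positive solution $\kappa_g$ of \eqref{kg}, so that $h_\ell\to h_0=\sqrt{r-1}$ as $\ell\to0$. In view of Theorem~\ref{Th-Hopf}, suppose for a contradiction that there are $\ell_n\to0$ and complete oriented $r$-harmonic surfaces $\Sigma_n$ in $M^3_{1/4,\ell_n}$ with $\sup h^2\geq\delta/4$ and $\nu\not\equiv0$. By Theorem~\ref{Th-estimate}, each $\nabla^kA$ is bounded independently of $n$.

\textbf{Step 1: $h\to h_0$ and $\nu\to0$ uniformly, with all derivatives.}

Take any points $p_n\in\Sigma_n$, and lift a neighborhood of $p_n$ to the chart \eqref{BCV} with $p_n$ at the origin. The metrics \eqref{BCV} converge smoothly to that of $\s^2\times\R$. The lifts contain graphs of a fixed size with uniformly bounded derivatives, so they subconverge to an $r$-harmonic disc in $\s^2\times\R$.

Call \emph{limit germ} any germ congruent to one obtained in this way. A limit germ is real analytic, and it extends to a geodesic disc of a fixed radius all of whose germs are again limit germs. By analytic continuation it extends to a complete $r$-harmonic surface of $\s^2\times\R$. By Theorem~\ref{Th-S2R}, this surface is either minimal or a vertical cylinder with $|h|=h_0$.

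Hence the distance of $|h|$ from the set $\{0,h_0\}$ tends to zero uniformly on $\Sigma_n$. Since $\Sigma_n$ is connected and $\sup h^2\geq\delta/4$, we conclude that $|h|\to h_0$ uniformly. Thus every limit germ is a germ of the cylinder. Choosing the orientation with $h>0$, we obtain Step~1.

\textbf{Step 2: linearization.}

For $n$ large, put $\mu=\sqrt{1-\nu^2}$, $e_1=T/\mu$ and $e_2=Je_1$. By \eqref{structure},
\[
A_{11}=-\frac{e_1(\nu)}\mu\,,\qquad A_{12}=-\frac{e_2(\nu)}\mu-\frac\ell2\,,\qquad A_{22}=h-A_{11}\,,
\]
\[
\langle\nabla_Xe_1,e_2\rangle=\frac\nu\mu\Big\langle AX-\frac\ell2JX,e_2\Big\rangle\,,\qquad E_3=\mu e_1+\nu\eta\,.
\]
So the components of \eqref{eq} in the frame $\{e_1,e_2,\eta\}$ are universal smooth functions of $\ell$ and of the iterated derivatives of $h$ and $\nu$ along $e_1,e_2$. By Theorem~\ref{Th-MOR}, these functions vanish for $h\equiv h_\ell$, $\nu\equiv0$. Define
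\[
\epsilon_n=\sup_{\Sigma_n}\big(|h-h_{\ell_n}|+|\nu|\big)>0\,,\qquad
\hat h=\frac{h-h_{\ell_n}}{\epsilon_n}\,,\qquad\hat\nu=\frac{\nu}{\epsilon_n}\,.
\]
By the mean value theorem, \eqref{eq} and \eqref{Jacobi} become a linear homogeneous system for $(\hat h,\hat\nu)$. By Step~1 its coefficients converge uniformly, with all derivatives, to those of the linearization at $(\ell,h,\nu)=(0,h_0,0)$.

The right side of \eqref{normal} involves at most $2r-3$ derivatives of $h$ and $2r-2$ derivatives of $\nu$. Let $\|\cdot\|_k$ be the $C^{k,1/2}$ norm on $\Sigma_n$, computed in local graph charts of a fixed size. Schauder estimates for \eqref{Jacobi} and \eqref{normal} give, for $k\geq2r-3$,
\[
\|\hat\nu\|_{k+1}\leq C\big(1+\|\hat h\|_k\big)\,,\qquad
\|\hat h\|_{k+1}\leq C\big(1+\|\hat h\|_k+\|\hat\nu\|_{k+1}\big)\,.
\]
These norms are finite for each $n$. By interpolation they are bounded independently of $n$.

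Choose $p_n$ with $|\hat h|+|\hat\nu|\geq1/2$ at $p_n$. Map $(t,x)\in\R^2$ to the point reached from $p_n$ by following $e_1$ for time $t$ and then $e_2$ for time $x$. Since $[e_1,e_2]\to0$ with all derivatives, the pulled back frames converge to $\{\partial_t,\partial_x\}$. A subsequence yields bounded functions $\hat h,\hat\nu$ on $\R^2$, with bounded derivatives and not both zero. They solve the equations linearized at the cylinder of $\s^2\times\R$.

\textbf{Step 3: the linearized equations have no nonzero bounded solution.}

For $\ell=0$ the formulas of Step~2 make $\mu e_1+\nu\eta$ parallel, so the corresponding component of \eqref{eq} is identically $\Delta^{r-1}(h\nu)$. Linearizing this component and \eqref{Jacobi}, we find
\[
\Delta^{r-1}\hat\nu=0\,,\qquad\Delta\hat\nu+(h_0^2+1)\hat\nu=-\partial_t\hat h\,.
\]
By Lemma~\ref{L-Liouville} and Liouville's theorem, $\hat\nu$ is constant. Then $\partial_t\hat h$ is constant, and it must vanish because $\hat h$ is bounded. Hence $\hat\nu=0$ and $\hat h=\hat h(x)$.

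The remaining equations are thus the linearized equations for vertical cylinders over curves of $\s^2$ with curvature $h(x)$. For such a cylinder the curvature terms of \eqref{eq} are normal. So the component along $e_2$ is
\[
{\rm Re}\,(\partial_x+ih)^{2r-1}1={\rm Re}\,\big(e^{-i\theta}\partial_x^{2r-1}e^{i\theta}\big)=0\,,\qquad\theta'=h\,.
\]
Its linearization at $h=h_0$ is, up to sign,
\[
\sum_{q=1}^{r-1}(-1)^q\binom{2r-1}{2q}h_0^{\,2r-1-2q}\,\hat h^{(2q-1)}=0\,.
\]
On $e^{i\xi x}$ this operator acts as multiplication by $-i\xi$ times a polynomial which is positive for all real $\xi$. Its only bounded solutions are therefore the constants.

Finally, for constant $h$ the normal component of \eqref{eq} is $\pm h^{2r-3}(h^2-h_0^2)$, which has a simple zero at $h_0$. Hence $\hat h=0$. This contradicts Step~2 and completes the proof.
\end{proof}

\end{document}
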